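\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\cF}{{\cal F}}
\newcommand{\cM}{{\cal M}}
\newcommand{\wht}{\widehat}
\newcommand{\wtd}{\widetilde}

\begin{document}

\title{THE MULTI-ARMED BANDIT PROBLEM: EFFICIENCY WHEN THE FAMILY IS NOT SPECIFIED}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lai and Robbins (1985) found the smallest regret attainable in a specified
parametric family, and Chan (2020) attained it in one-parameter exponential
families without being told the family. For general collections of families no
procedure can do this at every parameter. In this paper we determine what can be
done at almost every parameter, and on average. We show that one procedure is
efficient almost everywhere in each of countably many mutually singular
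families, with no smoothness conditions, and that countability cannot be dropped.
We also find the exact price of model uncertainty when the regret is averaged
over a prior. It is given by the linear program of Graves and Lai (1997) with a
penalty of Schwarz type, and it determines the minimal Bayes risk to first order
when ties between best arms are excluded. For smooth families, a family with one
parameter more than the true one has to be guarded against at half the usual
rate, and a family with two more not at all.
\end{abstract}

\section{Introduction}

Lai and Robbins (1985) showed that if the regret after $N$ observations is
subpolynomial throughout a parametric family, then each inferior arm is sampled
at least about $(\log N)/I$ times, where $I$ is a Kullback--Leibler (KL)
information number. Procedures meeting this bound are called efficient. Lai
(1987) studied the Bayes risk, Burnetas and Katehakis (1996) multi-parameter
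families, and Graves and Lai (1997) structured problems, in which the arms share
parameters. The Graves--Lai bound has been attained under various regularity
conditions by Combes, Magureanu and Prouti\`ere (2017), Dong and Ma (2023) and
Wagenmaker and Foster (2023). Ramdas (2026) characterized the classes of reward
distributions in which the Burnetas--Katehakis bound is attainable at every
instance, and gave a class in which it is not. In all of this work the model is
given.

Chan (2020), building on the subsampling method of Baransi, Maillard and Mannor
(2014), showed that it need not be. His subsample-mean comparison (SSMC) is
efficient in an unspecified one-parameter exponential family. Baudry, Kaufmann
and Maillard (2020) analyzed related procedures. However normal rewards with
unequal variances required a second procedure (SSTC), and the user has to choose
between the two. The general question is whether one procedure can be efficient
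in all the families that might be in force, and if not, how much is lost.

If efficiency is demanded at every parameter, then the lower bound for the union
of the families applies, and the answer is negative already for two nested
families. Related negative results were obtained by Salomon, Audibert and El
Alaoui (2013), and for linear contextual bandits by Tirinzoni, Pirotta and
Lazaric (2022). Foster, Krishnamurthy and Luo (2019) gave worst-case rates for
model selection, and Hong et al. (2022) bounded the Bayes regret of Thompson
sampling with a mixture prior.

Outside the bandit problem, model selection succeeds because null sets are
tolerated and small sets are discounted. This is seen in the consistency theorem
of Doob (1949), the test of Cover (1973) for the rationality of a mean, the
criterion of Schwarz (1978), and the coding bound of Rissanen (1986). We take the
same view here.

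In this paper we propose an allocation procedure, Occam comparison (OC), and prove
a matching lower bound. Given a prior and $p>0$, consider the procedures whose
regret is locally subpolynomial in $L^p$. We show that the best regret among them
is, almost everywhere, $\log N$ times the value of a penalized Graves--Lai
program. The penalty is the excess local dimension of the prior at the
alternative, as seen from the optimal arm, divided by $2p$. The result covers
structured problems, non-nested models and singular models such as mixtures. It
has three main consequences.

\begin{enumerate}
\item One procedure is efficient almost everywhere in each of countably many
mutually singular families, parametric or not.
\item Under the Bayes criterion $p=1$, a smooth family with $c$ more parameters
than the true one demands the fraction $(1-c/2)^+$ of the exploration that the
classical bound prescribes.
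\item On a compact parameter space the minimal Bayes risk is, to first order,
$\log N$ times the integral of the value of the penalized program.
\end{enumerate}

The paper is arranged as follows. Section 2 defines the program and the
procedure. Section 3 gives the minimal regret and Bayes risk, and Section 4 the
consequences for unspecified families. Section 5 contains examples, Section 6 a
discussion, and Section 7 the proofs.

\section{Occam comparisons}

Let $Y_{k1},Y_{k2},\ldots$ be i.i.d. observations from arm $k$, with law $P_k$ on
${\bf R}^q$, for $1\le k\le K$. The arms are independent. The reward $X_{ku}$ is
the first coordinate of $Y_{ku}$, and has finite mean $\mu_k$. The other
coordinates may record a context or a trajectory. We call $P=(P_1,\ldots,P_K)$ an
instance, and write $*$ for its optimal arm, assumed unique. Let
$\Delta_k=\mu_*-\mu_k$, and let $N_k$ be the number of the first $N$ observations
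that come from arm $k$. The regret is
$$R_N=\sum_k\Delta_k\,EN_k .$$
Procedures do not depend on $N$ unless stated otherwise. We write $D(\cdot|\cdot)$
for the KL information.

\subsection{Review of existing bounds}

Suppose that all the arms belong to a family $\cF$, and let
$$I_{\cF}(F,\mu)=\inf\{D(F|F'):F'\in\cF \mbox{ has mean greater than }\mu\}.$$
If $R_N=o(N^\epsilon)$ for all $\epsilon>0$ at every instance, then
\begin{equation}\label{LR}
\liminf_{N\to\infty}\frac{R_N}{\log N}\ge
\sum_{k\ne *}\frac{\Delta_k}{I_{\cF}(P_k,\mu_*)}.
\end{equation}
For a general set $\cM$ of instances, the corresponding Graves--Lai constant
$c_{\cM}(P)$ is the infimum of $\sum_{k\ne*}\Delta_k\eta_k$ over $\eta_k>0$ such
that
\begin{equation}\label{GL}
\sum_{k\ne*}\eta_kD(P_k|P_k')\ge1
\end{equation}
for all $P'\in\cM$ that have $P'_*=P_*$ and under which arm $*$ is not optimal.

\subsection{The penalized program}

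Let $\theta\in\Theta$ index the instances
$P_\theta=(P_{1\theta},\ldots,P_{K\theta})$, and let $\Pi$ be a Borel probability
measure on $\Theta$. We assume the following.

\smallskip\noindent
(A) $\Theta$ is a locally compact separable metric space and $\Pi$ has full
support. The maps $\theta\mapsto P_{k\theta}$ are weakly continuous, the rewards
are uniformly integrable over compact subsets of $\Theta$, and each $\theta$ has
a unique optimal arm $a(\theta)$.

\smallskip
The means are then continuous, and $a(\cdot)$ is locally constant. A countable
list of models is represented by the disjoint union of their parameter spaces,
with ties for the best arm removed. For $0<p<\infty$ we say that a procedure is
{\it $p$-good} if
\begin{equation}\label{good}
\int_C R_N(\theta)^p\,\Pi(d\theta)=o(N^\epsilon)
\quad\mbox{for all compact } C\subset\Theta \mbox{ and all }\epsilon>0 .
\end{equation}
For $p=1$ this asks for a subpolynomial Bayes risk on compact sets.

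Let $(\phi_i)$ be uniformly dense among the continuous, compactly supported
functions from ${\bf R}^q$ to $[0,1]$. The distance
$\|F-F'\|=\sum_{i\ge1}2^{-i}|\int\phi_i\,d(F-F')|$ metrizes weak convergence. Write
$*=a(\theta)$, $D_k(\theta,\theta')=D(P_{k\theta}|P_{k\theta'})$ and
$$\Lambda(\theta)=\{\theta':P_{*\theta'}=P_{*\theta},\ a(\theta')\ne *\}.$$
For an open set $B$, a law $H$ and $r>0$, let
\begin{align*}
V_k(B;H,r)&=\Pi\{\theta'\in B:\|P_{k\theta'}-H\|\le r\},\\
W(B;\theta,r)&=\Pi\{\theta'\in B:D_*(\theta,\theta')\le r^2\}.
\end{align*}
Define the local dimensions
\begin{equation}\label{alpha}
\alpha(\theta,\theta')=\sup_{B\ni\theta'}\ \liminf_{r\to0}
\frac{\log V_*(B;P_{*\theta},r)}{\log r},\qquad
\alpha(\theta)=\inf_{\theta'}\alpha(\theta,\theta'),
\end{equation}
with values in $[0,\infty]$. In a smooth model that can produce $P_{*\theta}$,
$\alpha(\theta,\theta')$ is the number of parameters that affect arm $*$. We call
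$\theta$ {\it regular} if:

\smallskip\noindent
(R1) $\alpha(\theta)<\infty$.

\noindent
(R2) For every $\theta'$, $\alpha(\theta,\theta')$ is unchanged when $V_*$ is
replaced by $W(B;\theta,r)$ and $\liminf$ by $\limsup$.

\noindent
(R3) Each $D_k(\theta,\cdot)$ is continuous at those
$\theta'\in\Lambda(\theta)$ for which $\alpha(\theta,\theta')<\infty$.

\smallskip
Let $\gamma(\theta,\theta')=\frac12[\alpha(\theta,\theta')-\alpha(\theta)]\ge0$ if
$\theta$ is regular, and $\gamma(\theta,\theta')=0$ otherwise. Say that
$(\eta_k)_{k\ne*}$, with all $\eta_k>0$, is {\it feasible} if
\begin{equation}\label{LP}
\sum_{k\ne*}\eta_kD_k(\theta,\theta')\ge1-\frac{\gamma(\theta,\theta')}{p}
\quad\mbox{for all }\theta'\in\Lambda(\theta).
\end{equation}
Let $c_p(\theta)$ be the infimum of $\sum_{k\ne*}\Delta_k\eta_k$ over feasible
$\eta$, with $\inf\emptyset=\infty$.

The reason for the penalty is as follows. The optimal arm is learned to accuracy
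$N^{-1/2}$. Among the parameters that fit it this well, those near $\theta'$ have
relative prior mass about $N^{-\gamma}$. A regret of $N^{\gamma/p}$ can therefore
be tolerated on them.

\subsection{The procedure}

Let $n_k$ be the current number of observations from arm $k$. The {\it stage} is
$s=\max_kn_k$, and the {\it leader} $\zeta$ is the arm that first reached $s$
observations. Put
$$t=t(s)=\lceil\log s\rceil,\quad r_t=te^{-t/2},\quad m_t=\lceil\log t\rceil,
\quad h_s=\min(s,t^3).$$
Let $\wht P_{ku}$ be the empirical law of $Y_{k1},\ldots,Y_{ku}$, and let
$\wtd\mu_{ku}=u^{-1}\sum_{i\le u}X_{ki}{\bf 1}\{|X_{ki}|\le u^{1/4}\}$. Fix a dense
sequence in ${\bf R}^q$. Let $D^m(F|F')$ be the KL information after each point is
rounded to the nearest of the first $m$ terms of this sequence, ties going to the
earlier term.

Fix a base $B_1,B_2,\ldots$ of relatively compact open subsets of $\Theta$, with
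$a(\cdot)$ constant on each closure. Fix increasing compact sets $C_\ell$ whose
interiors cover $\Theta$, taking $C_\ell=\Theta$ if $\Theta$ is compact. The {\it
Occam factor} of $\theta'$, given that arm $\zeta$ has empirical law $H$, is
\begin{equation}\label{rho}
\rho_t(\theta';\zeta,H)=\min\Big\{1,\ \min_{i\le m_t:\,\theta'\in B_i}
\frac{V_\zeta(B_i;H,7r_t)}{V_\zeta(\Theta;H,2r_t)}\Big\}.
\end{equation}
We set it to 1 if the denominator vanishes or if no such $i$ exists.

The procedure also uses integers $\ell_t\uparrow\infty$ and bounded Lipschitz maps
$g_\ell$, from $K$-tuples of laws to $[0,\infty)^K$, that approximate a solution of
(\ref{LP}). They depend only on the model, $\Pi$ and $p$, and are chosen in
Section 7.1. With $u_k=\min(n_k,h_s)$, we call $\theta'\in C_{\ell_t}$ a {\it
rival} if $a(\theta')\ne\zeta$ and
\begin{equation}\label{rival}
\sum_{k\ne\zeta}u_kD^{m_t}(\wht P_{ku_k}|P_{k\theta'})\le
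t+\sqrt t+\frac1p\log\rho_t(\theta';\zeta,\wht P_{\zeta s}).
\end{equation}
There is no rival with $\rho_t=0$. Whether a rival exists depends only on finitely
many cell counts and ratios in (\ref{rho}), so this event is measurable.

\smallskip
\underline{Occam comparison (OC)}

Sample each arm three times in turn. Thereafter use the first step that applies,
breaking ties by index.
\begin{enumerate}
\item If some $n_k<\sqrt t$, sample the arm with the fewest observations.
\item If there is a rival and some $n_k<h_s$, let $\wht\eta_k$ be $3/\ell_t$ plus
the $k$th coordinate of $g_{\ell_t}(\wht P_{1n_1},\ldots,\wht P_{Kn_K})$. Sample an
arm with $n_k<\min(h_s,\wht\eta_kt)$. If there is none, sample the arm with the
fewest observations.
\item Among the arms with $n_k\ge h_s$, sample the one with the largest
$\wtd\mu_{kn_k}$.
\end{enumerate}

Challenging a leader goes back to Lai and Robbins (1985), and using the leader's
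large sample in place of knowledge of the family is the idea behind SSMC. Testing
while tracking a solution of the program follows Graves and Lai (1997) and Combes
et al. (2017). Truncated means, sample sizes of orders $(\log N)^{1/2}$ and
$(\log N)^3$, and slowly growing sets of hypotheses are also used by Ramdas
(2026). The new ingredient is the last term of (\ref{rival}).

\section{Minimal regret}

\begin{thm}\label{main}
Assume {\rm (A)} and let $0<p<\infty$.

{\rm (a)} OC is $p$-good, the integral in $(\ref{good})$ being $O((\log N)^{3p})$.
Moreover
$$\limsup_{N\to\infty}\frac{R_N(\theta)}{\log N}\le c_p(\theta)
\quad\mbox{for $\Pi$-almost every }\theta .$$

{\rm (b)} Every $p$-good procedure satisfies
$$\liminf_{N\to\infty}\frac{R_N(\theta)}{\log N}\ge c_p(\theta)
\quad\mbox{for $\Pi$-almost every regular }\theta .$$
\end{thm}

When there is no penalty, $c_p$ is the Graves--Lai constant. The next theorem
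shows that the penalty is also present in the ordinary Bayes problem, where no
side condition such as (\ref{good}) is imposed. Let ${\cal B}_N$ be the infimum of
$\int R_N\,d\Pi$ over all procedures, which may now depend on $N$.

\begin{thm}\label{bayes}
Assume {\rm (A)}, that $\Theta$ is compact, and that almost every $\theta$ is
regular. Then $c_1$ is bounded and
$$\lim_{N\to\infty}\frac{{\cal B}_N}{\log N}=\int c_1(\theta)\,\Pi(d\theta).$$
OC with $p=1$ attains this limit. For any procedures with Bayes risk
${\cal B}_N+o(\log N)$, in particular for the Bayes rules,
$R_N(\cdot)/\log N\to c_1$ in $L^1(\Pi)$.
\end{thm}

\section{Efficiency in unspecified families}

Since Theorem \ref{main}(a) does not require regularity, it can be applied to any
prior. Spaces of laws carry the weak topology.

\begin{thm}\label{univ}
{\rm (a)} Let $\cM$ be any Borel set of instances with finite means, and $\Pi$ any
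Borel probability measure on $\cM$ under which the optimal arm is almost surely
unique. There is a procedure with $\limsup R_N/\log N\le c_{\cM}(P)$ for
$\Pi$-almost every $P$.

{\rm (b)} Let $\cF_1,\cF_2,\ldots$ be Borel families of laws with finite means.
Let $\lambda_j$ be a probability measure on $\cF_j$ under which the mean has no
atoms, and suppose that the $\lambda_j$ are mutually singular. There is a single
procedure such that, for every $j$,
\begin{equation}\label{eff}
\limsup_{N\to\infty}\frac{R_N}{\log N}\le\sum_{k\ne*}
\frac{\Delta_k}{I_{\cF_j}(P_k,\mu_*)}
\quad\mbox{for $\lambda_j^K$-almost every instance.}
\end{equation}
\end{thm}

The list in (b) may contain, all at once, the normal, unit-variance normal,
Poisson, negative binomial, exponential, gamma, Weibull, beta, double exponential,
Student and uniform families, with $\lambda_j$ equivalent to Lebesgue measure on
the parameters that give a finite mean. Nested families of different dimensions are
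allowed. Part (a) shows that the failure of attainability found by Ramdas (2026)
can be confined to a null set of any such prior.

For smooth families the program can be solved explicitly. Consider countably many
families $\cF_j=\{F_{j\xi}:\xi\in\Xi_j\}$, with $\Xi_j$ open in ${\bf R}^{d_j}$,
that satisfy the following.

\smallskip\noindent
(C1) Each point of $\Xi_j$ has a neighborhood on which, for some $b>0$,
$$\|F_{j\xi}-F_{j\xi'}\|\ge b|\xi-\xi'|,\qquad
D(F_{j\xi}|F_{j\xi'})\le b^{-1}|\xi-\xi'|^2,$$
and on which the rewards are uniformly integrable. The function
$D(F_{j\xi}|F_{j\xi'})$ is continuous in $\xi'\in\Xi_j$, and the level sets of the
mean are Lebesgue null.

\smallskip\noindent
(C2) For all $i,j$, either $\cF_i\subset\cF_j$ or
$\{\xi\in\Xi_i:F_{i\xi}\in\cF_j\}$ is Lebesgue null.

\smallskip
The first inequality in (C1) holds if $\xi\mapsto F_{j\xi}$ is continuously
differentiable in total variation with injective derivative, since finitely many
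of the integrals $\int\phi_i\,dF_{j\xi}$ then form an immersion. Let $\Theta_j$ be
the set of points of $\Xi_j^K$ with a unique optimal arm. Let $\Theta$ be the
disjoint union of the $\Theta_j$, and let $\Pi$ have a positive continuous density
on each of them.

\begin{thm}\label{smooth}
Under {\rm (C1)} and {\rm (C2)}, almost every $\theta\in\Theta_i$ is regular and
satisfies
\begin{equation}\label{occam}
c_p(\theta)=\sum_{k\ne*}\Delta_k\ \sup_{j:\,\cF_j\supset\cF_i}
\frac{\big(1-\frac{d_j-d_i}{2p}\big)^+}{I_{\cF_j}(P_{k\theta},\mu_*)},
\end{equation}
with $0/0=0$.
\end{thm}

Suppose that no family lies inside another of the same dimension. For
$p\le\frac12$ only $j=i$ contributes to (\ref{occam}). Hence OC is efficient almost
everywhere in every family while being $\frac12$-good. Example 1 shows that
$\frac12$ is the largest exponent for which this holds in general. For $p=1$ only
$\cF_i$ and the families with one more parameter contribute.

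Finally we show that the list cannot be uncountable, even when it consists of
one-parameter normal families.

\begin{thm}\label{no}
Let $K=2$. Suppose that for every $\sigma>0$ a procedure satisfies $(\ref{eff})$
at Lebesgue almost every parameter of the family
$\{{\rm N}(\mu,\sigma^2):\mu\in{\bf R}\}$. Then for almost every $v>0$, its regret
in the family $\{{\rm N}(\mu,v^2\mu^2):\mu>0\}$ satisfies
$$\liminf_{N\to\infty}\frac{\log R_N}{\log N}\ge
1-\frac{\min(\mu_1,\mu_2)^2}{\max(\mu_1,\mu_2)^2}
\quad\mbox{for almost every }(\mu_1,\mu_2).$$
\end{thm}

\section{Examples}

{\sc Example} 1. Let $\cF_1$ be the unit-variance normal family and $\cF_2$ the
family of all normal laws. These are settings of SSMC and SSTC respectively. When
the variances equal one, $I_{\cF_1}=\frac12\Delta_k^2$ and
$I_{\cF_2}=\frac12\log(1+\Delta_k^2)$. A procedure that is efficient everywhere in
$\cF_2$ therefore samples arm $k$ about $2\log N/\log(1+\Delta_k^2)$ times. By
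(\ref{occam}) the best $p$-good coefficient of $\log N$ is instead
$$\max\Big\{\frac2{\Delta_k^2},\ \frac{2-1/p}{\log(1+\Delta_k^2)}\Big\},$$
and it is attained together with efficiency almost everywhere in $\cF_2$. For each
$p>\frac12$ the second term dominates when $\Delta_k$ is large. For $p=1$, not
knowing the family costs nothing if and only if
$\Delta_k^2\le2\log(1+\Delta_k^2)$, that is $\Delta_k\le1.585\ldots$.

\smallskip
{\sc Example} 2. Consider finitely many equally likely contexts, finitely many
actions, and unit-variance normal rewards. An arm is a rule assigning an action to
each context, and the context is observed with the reward. Model $j\in\{0,1\}$ says
that the table of mean rewards lies in a linear space $L_j$, with $L_0\subset L_1$,
and the prior has a positive continuous density on each. Let $q_j$ be the dimension
of the restriction of $L_j$ to the cells used by the optimal rule.

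Locally, $\|\cdot\|$ and $\sqrt{D_*}$ are both comparable to the Euclidean distance
between these restrictions. Hence $\theta\in L_0$ is regular, and the alternatives
from the two models have $\gamma=0$ and $\gamma=\frac12(q_1-q_0)$. If
$q_1\ge q_0+2$, then under the Bayes criterion the larger model imposes no
constraint.

\smallskip
{\sc Example} 3. Suppose that the sample space is finite, that $\Theta$ is a
disjoint union of Euclidean open sets or compact polytopes with interior, that the
cell probabilities are positive and real analytic, and that the prior has a
positive continuous density. No identifiability is assumed.

Here $D_*$ is locally comparable to $\|\cdot\|^2$. For a non-negative analytic
function $f$ near a compact semianalytic set that is the closure of its interior,
$\log{\rm vol}\{f\le x\}/\log x$ converges in $[0,\infty]$ as $x\to0$; see Watanabe
(2009, Chapters 6 and 7). Hence every $\theta$ is regular, and
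$\frac12\alpha(\theta,\theta')$ is the local learning coefficient of arm $*$ at
$\theta'$.

For instance, let the two families be ${\rm Bin}(m,\xi)$, $m\ge3$, and the mixtures
$w\,{\rm Bin}(m,\xi_1)+(1-w){\rm Bin}(m,\xi_2)$, with all parameters in $(0,1)$. A
mixture equals ${\rm Bin}(m,\xi)$ only if $\xi_1=\xi_2=\xi$. Its law is an
injective affine function of the first $m$ moments of the mixing distribution. Near
such a point its distance from ${\rm Bin}(m,\xi)$ is thus comparable to
$|w\xi_1+(1-w)\xi_2-\xi|+(\xi_1-\xi_2)^2$. This gives
$\alpha(\theta,\theta')=\frac32$, $\alpha(\theta)=1$ and $\gamma=\frac14$. Although
the mixture family has two more parameters, for $p=1$ it has to be guarded against
at three quarters of the usual rate.

\section{Discussion}

The optimal arm is sampled about $N$ times at no cost. SSMC uses this sample to
calibrate comparisons within an exponential family. OC uses it to weigh the models
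against each other, and Theorem \ref{main}(b) shows that no $p$-good procedure can
gain more from it. In particular a non-parametric component of the prior costs
nothing at $\theta$, whatever $p$ is, if its mass within distance $r$ of
$P_{*\theta}$ decays faster than every power of $r$.

There are three limitations. First, the exceptional null sets are unavoidable. In
Example 1, efficiency in $\cF_1$ forces polynomial regret at some instances of
$\cF_2$ in which one variance is exactly one, by Lemma \ref{change}. Secondly,
compact subsets of $\Theta$ keep the best arm away from ties. We have not treated
the term of order $(\log N)^2$ that near ties contribute to the Bayes risk in Lai
(1987). Thirdly, $g_\ell$ and $\ell_t$ are obtained by a measure-theoretic
argument. The upper bounds show what is attainable, but give neither a rate of
convergence nor a fast algorithm.

\section{Proofs of Theorems \ref{main}--\ref{no}}

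We begin with four supporting lemmas. Lemmas \ref{basic} and \ref{change} are
standard. Lemma \ref{cover} shows that the Occam factor of the true parameter is
rarely small, and Lemma \ref{lead} deduces that the optimal arm soon becomes the
leader for good.

\begin{lem}\label{basic}
Let $\wht F_u$ be the empirical law of $u$ i.i.d. observations from $F$.

{\rm (a)} $\|F-F'\|\le\sqrt{D(F|F')/2}$, and
$\Pr(\|\wht F_u-F\|>y)\le e^{-uy^2/2}$ for $y\ge u^{-1/2}$.

{\rm (b)} $E\exp\{uD^m(\wht F_u|F)\}\le(u+1)^m$.

{\rm (c)} If $H_m\to F$ and $H_m'\to F'$ weakly as $m\to\infty$, then
$\liminf D^m(H_m|H_m')\ge D(F|F')$.
\end{lem}

{\sc Proof}. The first part of (a) is Pinsker's inequality. The second follows
from $E\|\wht F_u-F\|\le\frac12u^{-1/2}$ and the bounded differences inequality. For
(b), there are at most $(u+1)^m$ vectors of cell frequencies, and each has
probability at most $\exp(-uD^m)$. For (c), the rounding error tends to zero
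uniformly on compact sets, so by tightness the rounded laws also converge to $F$ and
$F'$. KL information is jointly lower semicontinuous under weak convergence.
$\square$

\begin{lem}\label{change}
Let arm $*$ be optimal under $P$, and have gap $\Delta'>0$ under $P'$. Let
$J=\sum_kE_PN_k\,D(P_k|P_k')$, with $0\cdot\infty=0$, and suppose that
$x=\Pr_P(N_*\ge N/2)>0$. Then
$$R_N(P')\ge\tfrac12\Delta'N\exp\{-(J+\log2)/x\}.$$
\end{lem}

{\sc Proof}. As in Garivier, M\'enard and Stoltz (2019), $J$ is the KL information
between the laws of the history. With $x'=\Pr_{P'}(N_*\ge N/2)$, data processing
gives $J\ge x\log(1/x')-\log2$. Also $R_N(P')\ge\frac12\Delta'Nx'$. $\square$

\begin{lem}\label{cover}
For every open $B$, arm $k$ and $r>0$,
$$\int_B\frac{V_k(\Theta;P_{k\theta},r)}{V_k(B;P_{k\theta},2r)}\,\Pi(d\theta)\le1.$$
\end{lem}

{\sc Proof}. The denominator is positive, by continuity and full support. Let
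$B(\theta')=\{\theta\in B:\|P_{k\theta}-P_{k\theta'}\|\le r\}$. By Fubini's theorem
the integral equals
$$\int_\Theta\int_{B(\theta')}\frac{\Pi(d\theta)}{V_k(B;P_{k\theta},2r)}\,\Pi(d\theta').$$
For $\theta\in B(\theta')$ the triangle inequality gives
$V_k(B;P_{k\theta},2r)\ge\Pi(B(\theta'))$. The inner integral is thus at most one.
$\square$

\medskip
Under $\theta$, let $\Delta=\min_{k\ne*}\Delta_k$. Let $S$ be the smallest integer,
at least 3, such that for all $s\ge S$ and all $k$,
\begin{equation}\label{S}
\|\wht P_{ks}-P_{k\theta}\|\le r_{t(s)},\qquad
|\wtd\mu_{ku}-\mu_k|\le\Delta/3\ \mbox{ for all }u\ge h_s .
\end{equation}

\begin{lem}\label{lead}
Let $C\subset\Theta$ be compact. Every moment of $S$ is bounded over $\theta\in C$.
For any choice of $(g_\ell)$ and $\ell_t\uparrow\infty$, there is a random variable
$\tau\ge S$ with $\int_C(E_\theta\tau)^p\,d\Pi<\infty$ and the following property.
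At all stages $s>\tau$ of OC the leader is $*$, and inferior arms are sampled only
in steps $1$ and $2$.
\end{lem}

{\sc Proof}. Since $sr_t^2\ge t^2/e$, Lemma \ref{basic}(a) bounds the probability
that the first inequality in (\ref{S}) fails by $e^{-t^2/(2e)}$. On $C$ the gap
$\Delta$ is bounded below, and the bias of $\wtd\mu_{ku}$ is at most $\Delta/6$ for
large $u$, by uniform integrability. Hoeffding's inequality then gives
$\Pr(|\wtd\mu_{ku}-\mu_k|>\Delta/3)\le2\exp(-\Delta^2\sqrt u/72)$. Since $h_s=t^3$
for $t\ge7$, the tail of $S$ decays faster than any power, uniformly on $C$.

Define
$$\Phi_t(\theta)=1+\sum_{k}\sum_{i\le m_t}{\bf 1}_{B_i}(\theta)
\frac{V_k(\Theta;P_{k\theta},3r_t)}{V_k(B_i;P_{k\theta},6r_t)} .$$
By Lemma \ref{cover}, $\int\Phi_t\,d\Pi\le1+Km_t$. By (\ref{rho}), (\ref{S}) and the
triangle inequality,
\begin{equation}\label{rholow}
\rho_t(\theta;\zeta,\wht P_{\zeta s})\ge1/\Phi_t(\theta)
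\quad\mbox{for all $\zeta$ and all }s\ge S .
\end{equation}
Let $Z_t$ be the maximum of $\sum_ku_kD^{m_t}(\wht P_{ku_k}|P_{k\theta})$ over
$1\le u_1,\ldots,u_K\le t^3$. By Lemma \ref{basic}(b), independence and a union
bound,
\begin{equation}\label{Z}
\Pr\{Z_t>t+\sqrt t-p^{-1}\log\Phi_t(\theta)\}\le e^{-t}\epsilon_t\Phi_t(\theta)^{1/p},
\end{equation}
where $\epsilon_t=(t^3+1)^{K(m_t+1)}e^{-\sqrt t}=\exp\{-\sqrt t+O(\log^2t)\}$.

Let $\tau$ be the first $s\ge S$ for which $\theta\in C_{\ell_t}$ and the event in
(\ref{Z}) does not occur. There is a constant $s_C$ such that $C\subset C_{\ell_t}$
for $s\ge s_C$, and at most $e^t$ stages share a value of $t$. Hence
$$E_\theta\tau\le E_\theta S+s_C+\sum_t\epsilon_t\Phi_t(\theta)^{1/p},
\qquad\theta\in C .$$
The $p$th power of the series is integrable, by subadditivity if $p\le1$ and by
Minkowski's inequality if $p\ge1$.

Steps 1 and 2 sample only arms with $n_k<h_s\le s$, so only step 3 can end a stage.
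If $s\ge S$ and the leader is $*$, then step 3 chooses $*$, by (\ref{S}). If the
leader at stage $\tau$ is inferior, then by (\ref{rholow}) the true $\theta$ is a
rival throughout that stage. Step 3 is then reached only when all $n_k\ge h_s$, and
again chooses $*$. Thus $*$ leads at stage $\tau+1$, and by induction at all later
stages. $\square$

\subsection{Proof of Theorem \ref{main}(a)}

By Lemma \ref{lead}, $N_k\le\max(\tau,\lceil\log N\rceil^3)$ for $k\ne*$ and
$N\ge3K$. This proves the first assertion, and shows that $E_\theta\tau<\infty$ for
almost every $\theta$.

\smallskip
{\it Choice of $g_\ell$.} If $c_p(\theta)<\infty$, then $\sum_{k\ne*}\Delta_k\eta_k$
attains its minimum on the closure of the feasible set, because all $\Delta_k>0$.
Let $\eta(\theta)$ be the lexicographically first minimizer, with
$\eta_*(\theta)=0$. If $c_p(\theta)=\infty$, let $\eta(\theta)=0$.

The program depends on $\theta$ only through the instance $P_\theta$. As a function
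of the instance, $\alpha(\theta)$ is an infimum over $\theta'$ of Borel functions,
and (R2) and (R3) are Borel conditions required for all $\theta'$. Feasibility of a
fixed $\eta$ compares another such infimum with $1$ or with
$1+\alpha(\theta)/(2p)$. Projections of Borel sets are universally measurable, so all
these objects are universally measurable. The feasible set is closed under
increasing the coordinates, so its rational points are dense in it. By the
measurable maximum theorem, $\eta(\theta)$ is a universally measurable function of
the instance. We replace it by a Borel version.

Bounded Lipschitz functions are dense for convergence in probability. We can
therefore choose $g_\ell$, Lipschitz for the distance $\max_k\|\cdot\|$, with
\begin{equation}\label{g}
\Pi\{|g_\ell(P_\theta)-\eta(\theta)|_\infty>1/\ell\}\le2^{-\ell}.
\end{equation}
If $\eta(\cdot)$ is bounded, we give every $g_\ell$ the same bound.

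\smallskip
Let $\delta_t=\sup_{u\ge\sqrt t}r_{t(u)}$, which tends to zero. Consider laws
$H_1,\ldots,H_K$ with
\begin{equation}\label{H}
\|H_*-P_{*\theta}\|\le r_t,\qquad\|H_k-P_{k\theta}\|\le\delta_t\ \mbox{ for }k\ne* .
\end{equation}

\begin{lem}\label{norival}
For almost every $\theta$ with $c_p(\theta)<\infty$, and every $\ell$, there is
$T_\ell(\theta)<\infty$ such that
\begin{equation}\label{clear}
t\sum_{k\ne*}\Big(\eta_k(\theta)+\frac1\ell\Big)D^{m_t}(H_k|P_{k\theta'})>
t+\sqrt t+\frac1p\log\rho_t(\theta';*,H_*)
\end{equation}
whenever $t\ge T_\ell(\theta)$, $(\ref{H})$ holds, $\theta'\in C_\ell$ and
$a(\theta')\ne*$.
\end{lem}

{\sc Proof}. Otherwise (\ref{clear}) fails along a sequence $t\to\infty$, at points
$\theta'_t$ converging to some $\theta'\in C_\ell$ with $a(\theta')\ne*$. If
$\theta'\in B_i$, then eventually $\theta_t'\in B_i$ and $i\le m_t$, so that by
(\ref{H}),
\begin{equation}\label{rhoup}
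\rho_t(\theta_t';*,H_*)\le\frac{V_*(B_i;P_{*\theta},8r_t)}{V_*(\Theta;P_{*\theta},r_t)} .
\end{equation}
The denominator is positive. If $P_{*\theta'}\ne P_{*\theta}$, then for a small $B_i$
the numerator is eventually zero, and (\ref{clear}) holds. Hence
$\theta'\in\Lambda(\theta)$.

If $\theta$ is regular, then
$V_*(\Theta;P_{*\theta},r)\ge W(\Theta;\theta,r)\ge r^{\alpha(\theta)+o(1)}$ by Lemma
\ref{basic}(a) and (R2). Since $\log r_t\sim-t/2$, letting $B_i$ shrink in
(\ref{rhoup}) gives
$$\limsup t^{-1}\log\rho_t(\theta_t';*,H_*)\le-\gamma(\theta,\theta').$$
This also holds if $\theta$ is not regular, since $\rho_t\le1$. By Lemma
\ref{basic}(c), the failure of (\ref{clear}) now implies
$$\sum_{k\ne*}\big(\eta_k(\theta)+1/\ell\big)D_k(\theta,\theta')\le1-\gamma(\theta,\theta')/p .$$
However $(\eta_k(\theta)+\frac1{2\ell})_{k\ne*}$ is feasible, and
$\sum_{k\ne*}D_k(\theta,\theta')>0$ because $a(\theta')\ne*$. This is a
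contradiction. $\square$

\smallskip
{\it Choice of $\ell_t$.} Take $T_\ell(\theta)$ minimal. For each $t$, the set of
$\theta$ at which (\ref{clear}) can fail is the projection of a Borel set, so
$T_\ell$ is universally measurable. Choose integers $t_1<t_2<\cdots$ such that
$$\Pi\{c_p<\infty,\ T_\ell>t_\ell\}\le2^{-\ell},\qquad
{\rm Lip}(g_\ell)\,\delta_t\le1/\ell\ \mbox{ for }t\ge t_\ell .$$
Let $\ell_t$ be the largest $\ell$ with $t_\ell\le t$, or 1 if there is none. This
completes the definition of OC.

\smallskip
By (\ref{g}) and the Borel--Cantelli lemma, almost every $\theta$ with
$c_p(\theta)<\infty$ has a number $t_0\ge\max(t_1,7)$ such that, for all $t\ge t_0$,
$$t\ge T_{\ell_t}(\theta),\qquad|g_{\ell_t}(P_\theta)-\eta(\theta)|_\infty\le1/\ell_t,
\qquad|\eta(\theta)|_\infty+5\le t^2 .$$
Suppose that step 2 is used at a stage $s>\tau$ with $t\ge\max(t_0,S^2)$. All $n_k$
and $u_k$ are then at least $\sqrt t\ge S$. The empirical laws used by OC therefore
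satisfy (\ref{H}) and lie within $\delta_t$ of the true laws, and
$$\eta_k(\theta)+1/\ell_t\le\wht\eta_k\le\eta_k(\theta)+5/\ell_t,\qquad
\wht\eta_kt\le h_s .$$
If no arm had $n_k<\wht\eta_kt$, then $u_k\ge(\eta_k(\theta)+1/\ell_t)t$ for all $k$,
and by Lemma \ref{norival} there would be no rival. Hence the sampled arm has
$n_k<(\eta_k(\theta)+5/\ell_t)t$.

At stages with $t<\max(t_0,S^2)$, steps 1 and 2 leave the sampled arm with at most
$t_0^3+S^6$ observations. Consequently, for $k\ne*$,
$$N_k\le\tau+t_0^3+S^6+1+\max_{t\le\lceil\log N\rceil}
\{\sqrt t+(\eta_k(\theta)+5/\ell_t)t\}.$$
Taking expectations gives $\limsup E_\theta N_k/\log N\le\eta_k(\theta)$, and part (a)
follows. $\square$

\subsection{Proof of Theorem \ref{main}(b)}

We prove a version that allows the procedure to depend on $N$. Part (b) follows by
taking $N=2^i$, since $R_N$ is non-decreasing in $N$.

\begin{lem}\label{lower}
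Let $N$ run through a sequence whose $i$th term is at least $2^i$. Suppose that a
procedure is given for each $N$, and that $(\ref{good})$ holds along the sequence.
Then $\liminf R_N(\theta)/\log N\ge c_p(\theta)$ along the sequence, for almost every
regular $\theta$.
\end{lem}

{\sc Proof}. Fix base sets $A$ and $B$ with different optimal arms, and let $*$ be the
optimal arm on $A$. Fix positive rationals $\beta$ and $\epsilon$. Write
$\bar D_k(\theta,B)=\sup_{\theta''\in B}D_k(\theta,\theta'')$, which is lower
semicontinuous in $\theta$. Let $G_N$ be the set of $\theta\in A$ such that
\begin{align}
R_N(\theta)&\le\sqrt N,\label{G1}\\
W(B;\theta,N^{-1/2})&\ge N^{-\beta}\,V_*(A;P_{*\theta},2N^{-1/2}),\label{G2}\\
\sum_{k\ne*}E_\theta N_k\,\bar D_k(\theta,B)&\le(1-\beta/p-\epsilon)\log N.\label{G3}
\end{align}
We first show that $\Pi(G_N)$ is small.

Let $\theta\in G_N$, and let $\theta''\in B$ satisfy $D_*(\theta,\theta'')\le1/N$. In
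Lemma \ref{change} we have $J\le1+(1-\beta/p-\epsilon)\log N$ by (\ref{G3}). Also
$x=1-O(N^{-1/2})$ by (\ref{G1}) and Markov's inequality. The gaps are bounded below on
$A$ and on $B$. Hence for large $N$, uniformly in $\theta$ and $\theta''$,
\begin{equation}\label{big}
R_N(\theta'')\ge N^{\beta/p+\epsilon/2}.
\end{equation}

Choose a maximal collection of points $\theta_1,\ldots,\theta_M\in G_N$ whose laws
$P_{*\theta_i}$ are more than $2N^{-1/2}$ apart. It is finite because $A$ is
relatively compact. By maximality,
$\Pi(G_N)\le\sum_iV_*(A;P_{*\theta_i},2N^{-1/2})$. By Lemma \ref{basic}(a), the sets
$\{\theta''\in B:D_*(\theta_i,\theta'')\le1/N\}$ are disjoint. Therefore by
(\ref{G2}) and (\ref{big}),
$$\int_BR_N^p\,d\Pi\ge N^{\beta+p\epsilon/2}\sum_iW(B;\theta_i,N^{-1/2})
\ge N^{p\epsilon/2}\,\Pi(G_N).$$
By (\ref{good}), $\Pi(G_N)\le N^{-p\epsilon/4}$ for large $N$. This is summable along
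the sequence. Hence almost every $\theta$ lies in only finitely many $G_N$, for each of
the countably many choices of $A,B,\beta,\epsilon$.

Let $\theta$ be such a point, and regular. We may assume that the lower limit in the
lemma is finite. Pass to a subsequence that attains it, and along which
$E_\theta N_k/\log N\to\eta_k<\infty$ for all $k\ne*$. It suffices to show that
$(\eta_k+\delta)_{k\ne*}$ is feasible for every $\delta>0$.

If it is not, then there is $\theta'\in\Lambda(\theta)$ at which all
$D_k(\theta,\theta')$ and $\gamma(\theta,\theta')$ are finite, and there are rationals
$\beta>\gamma(\theta,\theta')$ and $\epsilon>0$ with
$$\sum_{k\ne*}\eta_kD_k(\theta,\theta')<1-\beta/p-\epsilon .$$
By (R3), (\ref{G3}) eventually holds for a small enough $B\ni\theta'$. By (R2),
$$W(B;\theta,N^{-1/2})\ge N^{-\alpha(\theta,\theta')/2-o(1)}.$$
Let $0<\epsilon'<\beta-\gamma(\theta,\theta')$. Since
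$\alpha(\theta,\theta)\ge\alpha(\theta)$, a small enough $A\ni\theta$ eventually
satisfies
$$V_*(A;P_{*\theta},2N^{-1/2})\le N^{-\alpha(\theta)/2+\epsilon'}.$$
Thus (\ref{G2}) eventually holds, and so does (\ref{G1}). Hence $\theta\in G_N$
infinitely often, which is a contradiction. $\square$

\subsection{Proof of Theorem \ref{bayes}}

We claim that there are $\kappa>0$ and $t'$ with the following property. If $t\ge t'$,
$\theta\in\Theta$, (\ref{H}) holds and $a(\theta')\ne a(\theta)$, then
\begin{equation}\label{kappa}
\rho_t(\theta';*,H_*)=0\quad\mbox{or}\quad\sum_{k\ne*}D^{m_t}(H_k|P_{k\theta'})\ge\kappa .
\end{equation}
Otherwise, by compactness, there are $\theta_t\to\theta$ and $\theta_t'\to\theta'$,
with $t\to\infty$ and $a(\theta')\ne a(\theta)$, along which $\rho_t>0$ and the sum
tends to zero. Lemma \ref{basic}(c) gives $P_{k\theta}=P_{k\theta'}$ for $k\ne*$. The
argument following (\ref{rhoup}) gives $P_{*\theta}=P_{*\theta'}$. This contradicts
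$a(\theta')\ne a(\theta)$.

Compactness and lower semicontinuity likewise bound $\sum_{k\ne*}D_k(\theta,\theta')$
away from zero over all $\theta$ and $\theta'\in\Lambda(\theta)$. Since the gaps are
bounded above and below, $c_1$ and $\eta(\cdot)$ are bounded. Hence so are the
$\wht\eta_k$, uniformly.

Consider step 2 at a stage $s>\tau$ with $t\ge\max(t',S^2)$. A rival exists, so by
(\ref{rival}) and (\ref{kappa}) the arm with the fewest observations has at most
$2t/\kappa$ of them. Therefore, for a constant $b$ and all $\theta$,
$$N_k\le\tau+S^6+b\log N,\qquad k\ne*,\ N\ge2 .$$
By Lemma \ref{lead} with $p=1$, the functions $R_N(\cdot)/\log N$ are dominated by an
integrable function. Theorem \ref{main}(a) and Fatou's lemma give
$\limsup\int R_N\,d\Pi/\log N\le\int c_1\,d\Pi$ for OC.

Now take any procedures with Bayes risk ${\cal B}_N+o(\log N)$. They satisfy
(\ref{good}) with $p=1$. Every sequence of horizons has a subsequence to which Lemma
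\ref{lower} applies, so $\int(c_1-R_N/\log N)^+d\Pi\to0$ by bounded convergence.
Together with the upper bound this proves both the limit and the convergence in $L^1$.
$\square$

\subsection{Proofs of Theorems \ref{univ}--\ref{no}}

{\sc Proof of Theorem} \ref{univ}. (a) For each instance the truncated tail
expectations of the rewards tend to zero. By Egorov's theorem and inner regularity,
every Borel set of positive measure has a compact subset, of at least half its measure,
over which the rewards are uniformly integrable. Repeating this gives disjoint compact
sets $M_1,M_2,\ldots\subset\cM$ of total measure one, each having this property and
consisting of instances with a unique optimal arm.

Replace each $M_i$ by the support of the restriction of $\Pi$ to it, and let $\Theta$
be their topological disjoint union. Then (A) holds. Each constraint in (\ref{LP}) is
implied by one in (\ref{GL}), so $c_p\le c_{\cM}$, and Theorem \ref{main}(a) applies.

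(b) By mutual singularity there are disjoint Borel sets $\cF_j'\subset\cF_j$ with
$\lambda_j(\cF_j')=1$. Apply (a) to $\cM=\bigcup_j(\cF_j')^K$, with $\Pi$ proportional
to $\sum_j2^{-j}\lambda_j^K$. If $P\in(\cF_j')^K$, then any $P'\in\cM$ with $P_*'=P_*$
also lies in $(\cF_j')^K$. If $*$ is not optimal under $P'$, then
$D(P_k|P_k')\ge I_{\cF_j}(P_k,\mu_*)$ for some $k\ne*$. Hence (\ref{GL}) holds whenever
all $\eta_k>1/I_{\cF_j}(P_k,\mu_*)$, and (\ref{eff}) follows. $\square$

\medskip
{\sc Proof of Theorem} \ref{smooth}. Condition (A) follows from (C1). Let
$\theta\in\Theta_i$ and $\theta'\in\Theta_j$. If $P_{*\theta'}\ne P_{*\theta}$, then
$V_*$ and $W$ vanish for small $B\ni\theta'$ and small $r$. If
$P_{*\theta'}=P_{*\theta}$, then by (C1) and Lemma \ref{basic}(a) both are of exact order
$r^{d_j}$ for small $B$. Thus (R1) and (R2) hold, and $\alpha(\theta,\theta')$ equals
$\infty$ in the first case and $d_j$ in the second.

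By (C2), for almost every $\theta\in\Theta_i$ the families containing $P_{*\theta}$ are
exactly those containing $\cF_i$. This gives (R3). The parametrizations are locally
bi-Lipschitz, so comparing Hausdorff dimensions shows that these families have
$d_j\ge d_i$. Hence $\alpha(\theta)=d_i$, and $\gamma(\theta,\theta')=\frac12(d_j-d_i)$
on $\Lambda(\theta)\cap\Theta_j$.

Let $\cF_j\supset\cF_i$ and $w_j=1-(d_j-d_i)/(2p)>0$. Replacing arm $k$ alone by a member
of $\cF_j$ with mean above $\mu_*$ gives a point of $\Lambda(\theta)\cap\Theta_j$.
Feasibility therefore requires $\eta_kI_{\cF_j}(P_{k\theta},\mu_*)\ge w_j$ for all
$k\ne*$. These inequalities are also sufficient, since every point of
$\Lambda(\theta)\cap\Theta_j$ has an arm with mean above $\mu_*$. This proves
(\ref{occam}). $\square$

\medskip
{\sc Proof of Theorem} \ref{no}. By Fubini's theorem, for almost every
$(\mu,\sigma)\in(0,\infty)^2$ there are arbitrarily large $\Delta$ such that
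$$\limsup\frac{EN_2}{\log N}\le\frac{2\sigma^2}{\Delta^2}
\quad\mbox{at }P=({\rm N}(\mu,\sigma^2),{\rm N}(\mu-\Delta,\sigma^2)).$$
Let $v=\sigma/\mu$ and $\mu'>\mu$. Apply Lemma \ref{change} with
$P'=({\rm N}(\mu,v^2\mu^2),{\rm N}(\mu',v^2\mu'^2))$, noting that $P_1'=P_1$ and $x\to1$.
This gives
$$\liminf\frac{\log R_N(P')}{\log N}\ge1-\frac{2\sigma^2}{\Delta^2}D(P_2|P_2').$$
As $\Delta\to\infty$ the right side tends to $1-\mu^2/\mu'^2$. The change of variables
$(\mu,\sigma)\mapsto(\mu,v)$ preserves null sets. The case in which arm 1 has the larger
mean is symmetric. $\square$

\begin{thebibliography}{99}

\bibitem{BMM} \textsc{Baransi, A., Maillard, O.-A.} and \textsc{Mannor, S.} (2014).
Sub-sampling for multi-armed bandits. \textit{Proc. ECML PKDD}.

\bibitem{BKM} \textsc{Baudry, D., Kaufmann, E.} and \textsc{Maillard, O.-A.} (2020).
Sub-sampling for efficient non-parametric bandit exploration. \textit{NeurIPS} \textbf{33}.

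\bibitem{BK} \textsc{Burnetas, A.} and \textsc{Katehakis, M.} (1996). Optimal adaptive
policies for sequential allocation problems. \textit{Adv. Appl. Math.} \textbf{17} 122--142.

\bibitem{Chan} \textsc{Chan, H.P.} (2020). The multi-armed bandit problem: An efficient
nonparametric solution. \textit{Ann. Statist.} \textbf{48} 346--373.

\bibitem{CMP} \textsc{Combes, R., Magureanu, S.} and \textsc{Prouti\`ere, A.} (2017).
Minimal exploration in structured stochastic bandits. arXiv:1711.00400.

\bibitem{Cov} \textsc{Cover, T.M.} (1973). On determining the irrationality of the mean of
a random variable. \textit{Ann. Statist.} \textbf{1} 862--871.

\bibitem{DM} \textsc{Dong, K.} and \textsc{Ma, T.} (2023). Asymptotic instance-optimal
algorithms for interactive decision making. \textit{Proc. ICLR}.

\bibitem{Doob} \textsc{Doob, J.L.} (1949). Application of the theory of martingales.
\textit{Le Calcul des Probabilit\'es et ses Applications} 23--27. CNRS, Paris.

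\bibitem{FKL} \textsc{Foster, D.J., Krishnamurthy, A.} and \textsc{Luo, H.} (2019). Model
selection for contextual bandits. arXiv:1906.00531.

\bibitem{GMS} \textsc{Garivier, A., M\'enard, P.} and \textsc{Stoltz, G.} (2019). Explore
first, exploit next: The true shape of regret in bandit problems. \textit{Math. Oper. Res.}
\textbf{44} 377--399.

\bibitem{GrL} \textsc{Graves, T.L.} and \textsc{Lai, T.L.} (1997). Asymptotically efficient
adaptive choice of control laws in controlled Markov chains. \textit{SIAM J. Control Optim.}
\textbf{35} 715--743.

\bibitem{Hong} \textsc{Hong, J., Kveton, B., Zaheer, M., Ghavamzadeh, M.} and
\textsc{Boutilier, C.} (2022). Thompson sampling with a mixture prior. \textit{Proc. AISTATS}.

\bibitem{Lai} \textsc{Lai, T.L.} (1987). Adaptive treatment allocation and the multi-armed
bandit problem. \textit{Ann. Statist.} \textbf{15} 1091--1114.

\bibitem{LaR} \textsc{Lai, T.L.} and \textsc{Robbins, H.} (1985). Asymptotically efficient
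adaptive allocation rules. \textit{Adv. Appl. Math.} \textbf{6} 4--22.

\bibitem{Ram} \textsc{Ramdas, A.} (2026). Asymptotically optimal regret in stochastic
bandits via log-optimal asymptotic e-values. arXiv:2612.15875.

\bibitem{Ris} \textsc{Rissanen, J.} (1986). Stochastic complexity and modeling.
\textit{Ann. Statist.} \textbf{14} 1080--1100.

\bibitem{SAE} \textsc{Salomon, A., Audibert, J.-Y.} and \textsc{El Alaoui, I.} (2013). Lower
bounds and selectivity of weak-consistent policies in stochastic multi-armed bandit problem.
\textit{J. Mach. Learn. Res.} \textbf{14} 187--207.

\bibitem{Sch} \textsc{Schwarz, G.} (1978). Estimating the dimension of a model.
\textit{Ann. Statist.} \textbf{6} 461--464.

\bibitem{TPL} \textsc{Tirinzoni, A., Pirotta, M.} and \textsc{Lazaric, A.} (2022). On the
complexity of representation learning in contextual linear bandits. arXiv:2212.09429.

\bibitem{WF} \textsc{Wagenmaker, A.} and \textsc{Foster, D.J.} (2023). Instance-optimality in
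interactive decision making: Toward a non-asymptotic theory. \textit{Proc. COLT}.

\bibitem{Wat} \textsc{Watanabe, S.} (2009). \textit{Algebraic Geometry and Statistical
Learning Theory}. Cambridge Univ. Press.

\end{thebibliography}
\end{document}
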